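\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\htop}{h_{\rm top}}

\begin{document}

\title{A short proof of the finiteness of measures of maximal entropy for three-dimensional flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Zang's theorem that a non-singular $C^\infty$ flow with positive entropy on a closed three-manifold has only finitely many ergodic measures of maximal entropy. The proof covers the $C^r$ version for every real $r>1$, with the same entropy threshold. Burguet's reparametrization estimate, on which the original argument rests, is replaced by three elementary rules for covering the image of a curve.

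\medskip
\noindent\textbf{MSC Class:} 37A35; 37B40; 37C10; 37C40; 37D25
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Main results}

Consider a vector field $X$ on a closed manifold $M$, with flow $\varphi=\{\varphi^t\}$. By the variational principle, the topological entropy $\htop(X)$ is the supremum of the entropies $h(X,\mu)$ of the invariant probability measures. A measure attaining the supremum is a \emph{measure of maximal entropy} (MME). Every $C^\infty$ system has one \cite{New89}. The ergodic MMEs are finite in number for $C^\infty$ interval maps \cite{Buz97} and $C^\infty$ surface diffeomorphisms \cite{BCS22a} of positive entropy. Zang \cite{Zan25} established the analogue for flows, and our aim is a simpler proof of his result.

\begin{theoremalph}[Zang]\label{A}
On a closed three-manifold, a non-singular $C^\infty$ vector field with positive topological entropy has only finitely many ergodic MMEs.
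\end{theoremalph}

Theorem \ref{A} follows by taking $r$ large in the next statement, also from \cite{Zan25}. Put
\[
\lambda^{\pm}(X):=\lim_{t\to+\infty}\frac1t\log\|D\varphi^{\pm t}\|,\qquad\text{where }\ \|Dg\|:=\sup_x\|Dg_x\|.
\]

\begin{theoremalph}[Zang]\label{B}
Let $r>1$ be a real number and $X$ a non-singular $C^r$ vector field on a closed three-manifold. If
\begin{equation}\label{threshold}
\htop(X)>\tfrac1r\min\{\lambda^+(X),\lambda^-(X)\},
\end{equation}
then $X$ has only finitely many ergodic MMEs.
\end{theoremalph}

\begin{Remark}
Besides basic ergodic theory, we use Oseledets' theorem, Ruelle's inequality, Pesin's stable manifold theorem, the Ledrappier--Young local entropy formula, and the theorem of Buzzi--Crovisier--Lima \cite{BCL25} that homoclinically related ergodic MMEs coincide. All of these are also used in \cite{Zan25}. We quote no reparametrization lemma and no continuity theorem for entropy or exponents.
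\end{Remark}

Let us compare with earlier work. Given \cite{BCL25}, the problem is to confine the ergodic MMEs to finitely many homoclinic classes. Zang does this through the entropic continuity of Lyapunov exponents, discovered for surfaces by Buzzi--Crovisier--Sarig \cite{BCS22b} and extended to finite smoothness by Burguet \cite{Bur24}. His proof quotes \cite[Proposition 1]{Bur24}, which counts curves whose higher derivatives are controlled \emph{relative to the first one}. The cost of keeping this control has to be balanced along the hyperbolic times of a modified cocycle, and a second time scale is needed to remove an error term.

Burguet--Luo--Yang \cite{BLY25}, refining Luo--Yang \cite{LuY24}, gave a second proof of Theorem \ref{A}. They show quantitatively that, for $C^\infty$ maps, measures of large entropy have long, backward contracted unstable curves with high probability. They too rely on Burguet's variant \cite{Bur12} of Yomdin theory. Theorem \ref{A} has since been extended to singular flows \cite{LiL26,BCLLY26}, and entropic continuity to $C^\infty$ diffeomorphisms in higher dimension under an entropy gap condition \cite{BLT26}.

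Our simplification comes from looking at a single function $s(x)$, the size of the largest piece of unstable curve through $x$ that has bounded $C^r$ geometry and contracts in the past. Let $g$ be a large time of the flow.
\begin{itemize}
\item Where $s$ is small, $g$ cannot have stretched a curve to unit speed. Taylor's formula alone then bounds the number of new pieces by a constant times $\|Dg\|^{1/r}$.
\item Where $s$ is bounded below, no derivative has to be estimated. We discard the parametrization inherited from the past and use the one that the unstable curve already has. The only cost is that of locating the orbit, which is at most the topological entropy.
\end{itemize}
Since the first rate is strictly smaller than the second, a measure of nearly maximal entropy is rarely in the first situation.

What we contribute is this way of proving the entropy estimate (Section \ref{sec:size}). The three-step plan below is Zang's. The Taylor approximation is Yomdin's \cite{Yom87}. Charging different costs to different parts of an orbit comes from \cite{BCS22b,Bur24}, and Theorem \ref{key} is a qualitative $C^r$ counterpart of \cite[Theorem C]{BLY25}. The use of the determinant in Section \ref{sec:lifts} and the passage to Pesin sets in Lemma \ref{maximal} follow ideas of \cite{BCS25} that also appear in \cite{Zan25}.

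\subsection{Outline of the proof of Theorem \ref{B}}

Let $\mu_k\to\mu$ be a convergent sequence of ergodic MMEs.

\paragraph{Step 1. Convergence of the lifts.}
The entropy estimate shows that $\mu$ is an MME and that the unstable direction of $\mu_k$ is uniformly contracted in the past with high probability. It follows that the Oseledets splittings converge in distribution (Theorem \ref{lifts}).

\paragraph{Step 2. A common Pesin set.}
Hyperbolicity over a fixed time is an open condition, so it passes from $\mu$ to $\mu_k$. The maximal ergodic inequality turns it into a Pesin set charged by $\mu_k$ for all large $k$ (Proposition \ref{common}).

\paragraph{Step 3. Finiteness.}
By compactness of that set, infinitely many $\mu_k$ are homoclinically related, hence equal by \cite{BCL25}.

\section{Preliminaries}

In Sections 2--5, $X$ is as in Theorem \ref{B} and $f:=\varphi^1$. We embed $M$ smoothly in some $\RR^d$ and use the induced metric, which does not affect \eqref{threshold}. Measures are Borel probability measures. The words \emph{invariant} and \emph{ergodic} refer to the flow unless a map is specified.

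\subsection{Entropy and Lyapunov exponents}

The exponent along $X$ is zero. An invariant measure $\mu$ is \emph{hyperbolic} if the other two exponents satisfy $\lambda^+(x)>0>\lambda^-(x)$ almost everywhere. In that case Oseledets' theorem gives a splitting $T_xM=E^+_x\oplus\RR X(x)\oplus E^-_x$ at almost every point. The line $E^+_x$ is the only one contracted exponentially in the past. Every line has forward exponent at least $\lambda^-(x)$, with equality only for $E^-_x$.

By Ruelle's inequality \cite{Rue78} for $f$ and $f^{-1}$, an ergodic measure with entropy $h>0$ is hyperbolic, with $\lambda^+\ge h$ and $\lambda^-\le-h$. Almost every ergodic component of an MME is an MME. Hence every MME $\mu$ satisfies
\begin{equation}\label{ruelle}
\lambda^+(x)\ge\htop(X),\qquad\lambda^-(x)\le-\htop(X)\qquad\text{for $\mu$-a.e. }x.
\end{equation}

\subsection{Tangent dynamics}

Let $\hat M$ be the compact space of triples $z=(x,E,F)$, where $E$ and $F$ are lines in $T_xM$, and let $\hat f$ be the homeomorphism of $\hat M$ induced by $Df$. We use three continuous functions on $\hat M$:
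\[
\rho^+(z):=\log\|Df|_E\|,\qquad\rho^-(z):=\log\|Df|_F\|,
\]
and the volume $v(z)\in[0,1]$ of the parallelepiped spanned by unit vectors of $E$, $\RR X(x)$ and $F$.

The \emph{lift} $\hat\mu$ of a hyperbolic measure $\mu$ is its image under $x\mapsto(x,E^+_x,E^-_x)$. It is $\hat f$-invariant, and
\begin{equation}\label{det}
\int\rho^\pm\,d\hat\mu=\int\lambda^\pm\,d\mu,\qquad
\int(\rho^++\rho^-)\,d\hat\mu=\int\log|\det Df|\,d\mu .
\end{equation}

\section{Convergence of the lifts}\label{sec:lifts}

\begin{Theorem}\label{lifts}
Let $\mu_k$ be ergodic measures of positive entropy with $\mu_k\to\mu$ and $h(X,\mu_k)\to\htop(X)$. Then $\mu$ is an MME and $\hat\mu_k\to\hat\mu$.
\end{Theorem}

We deduce this from the following statement about diffeomorphisms, which is proved in Section \ref{sec:size}. Exponents are counted with multiplicity.

\begin{Theorem}\label{key}
For $r>1$ and $d\ge1$ there is a constant $B\ge\log2$ with the following property. Let $g$ be a $C^r$ diffeomorphism of a closed smooth submanifold $M\subset\RR^d$ such that
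\[
\htop(g)>\tfrac1r\log\|Dg\|+B.
\]
Let $\mu_k$ be $g$-ergodic measures, each with exactly one positive exponent, such that $\mu_k\to\mu$ and $h(g,\mu_k)\to\htop(g)$. Then $h(g,\mu)=\htop(g)$ and, after passing to a subsequence,
\begin{equation}\label{tight}
\lim_{C\to\infty}\liminf_{k\to\infty}\ \mu_k\big\{x:\ \|Dg^{-n}|_{E^+_x}\|\le C2^{-n}\text{ for all }n\ge0\big\}=1 .
\end{equation}
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{lifts} assuming Theorem \ref{key}]
Reversing time if necessary, suppose that $\htop(X)>\lambda^+(X)/r$. Then $g:=\varphi^T$ satisfies the entropy hypothesis of Theorem \ref{key} for all large $T$. An ergodic measure of a flow is $\varphi^T$-ergodic for all but countably many $T$ \cite{PS71}, so we can choose such a $T$ for which every $\mu_k$ is $g$-ergodic. Thus $\mu$ is an MME, and it is hyperbolic by \eqref{ruelle}.

Let $\omega$ be the limit of a subsequence of $\hat\mu_k$. It is $\hat f$-invariant and projects to $\mu$; we must show that $\omega=\hat\mu$. Apply \eqref{tight} to this subsequence. The sets
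\[
\{(x,E,F):\ \|Dg^{-n}|_E\|\le C2^{-n}\text{ for all }n\ge0\}
\]
are closed, so their $\omega$-measure tends to $1$ as $C\to\infty$. Hence $E=E^+_x$ for $\omega$-a.e. $(x,E,F)$, and $\int\rho^+d\omega=\int\lambda^+d\mu$. Passing to the limit in the last identity of \eqref{det} for $\mu_k$ gives
\[
\int(\rho^++\rho^-)\,d\omega=\int\log|\det Df|\,d\mu=\int(\lambda^++\lambda^-)\,d\mu .
\]
Therefore $\int\rho^-d\omega=\int\lambda^-d\mu$. The Birkhoff average of $\rho^-$ is the forward exponent of $F$, which is at least $\lambda^-(x)$. So equality holds, and $F=E^-_x$, $\omega$-almost everywhere.
\end{proof}

\section{Pesin theory}

\subsection{Local stable and unstable manifolds}

Let $W^{ss}(x)$ and $W^{uu}(x)$ be the sets of points whose orbits approach that of $x$ exponentially fast in the future and in the past, respectively. Let $W^s(x)$ and $W^u(x)$ be their saturations by the flow. The latter are immersed surfaces at almost every point of a hyperbolic measure.

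For $z\in\hat M$ write $\hat f^jz=(x_j,E_j,F_j)$. The \emph{Pesin set} $\cR_{C,\chi,\varepsilon}\subset\hat M$ is the compact set of those $z$ such that, for all $j\in\ZZ$ and $n\ge0$,
\[
\|Df^{-n}|_{E_j}\|\le Ce^{\varepsilon|j|-\chi n},\qquad
\|Df^{n}|_{F_j}\|\le Ce^{\varepsilon|j|-\chi n},\qquad
v(\hat f^jz)\ge C^{-1}e^{-\varepsilon|j|}.
\]
The last condition bounds from below the angle between each of the lines $E_j$, $\RR X(x_j)$, $F_j$ and the plane spanned by the other two. Since the norms $\|Df^n|_{\RR X}\|$, $n\in\ZZ$, are uniformly bounded, the classical stable manifold theorem applies in the following form.

\begin{Theorem}[Pesin; see {\cite[Theorem 7.7.1 and \S8.1]{BP07}}]\label{pesin}
For every $\chi>0$ there is $\varepsilon\in(0,\chi)$ such that the following holds for every $C\ge1$. Each $z=(x,E,F)\in\cR_{C,\chi,\varepsilon}$ has $C^1$ arcs $W^{uu}_{\rm loc}(z)\subset W^{uu}(x)$ and $W^{ss}_{\rm loc}(z)\subset W^{ss}(x)$, centered at $x$ and tangent there to $E$ and $F$. These arcs have uniform size and depend continuously on $z$ in the $C^1$ topology.
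\end{Theorem}

Flowing the two arcs for a short time gives surfaces $W^u_{\rm loc}(z)$ and $W^s_{\rm loc}(z)$, and the first is crossed transversally at $x$ by $W^{ss}_{\rm loc}(z)$. Transverse intersections persist, so by compactness there is $\tau>0$ such that
\begin{equation}\label{cross}
W^u_{\rm loc}(z)\pitchfork W^s_{\rm loc}(z')\neq\emptyset\qquad\text{for all }z,z'\in\cR_{C,\chi,\varepsilon}\text{ with }d(z,z')<\tau .
\end{equation}
Here $\pitchfork$ denotes the set of transverse intersection points.

\subsection{From finite time to Pesin sets}

Given $\chi>0$ and $N\ge1$, consider the open set
\[
U_N:=\big\{z=(x,E,F):\ \|Df^N|_E\|>e^{2\chi N},\ \ \|Df^N|_F\|<e^{-2\chi N},\ \ v(z)>1/N\big\}.
\]

\begin{Lemma}\label{maximal}
Let $0<\varepsilon<\chi$. There is $\eta>0$ such that for every $N$ there is $C$ with the following property: every $\hat f$-invariant measure $\omega$ with $\omega(U_N)>1-\eta$ satisfies $\omega(\cR_{C,\chi,\varepsilon})>0$.
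\end{Lemma}

\begin{proof}
Choose $\Gamma\ge\chi$ with $|\rho^\pm|\le\Gamma$ and $e^{-\Gamma}v\le v\circ\hat f\le e^\Gamma v$. Put $t:=\varepsilon/(6\Gamma)<1$ and $\eta:=t/2$. Call a time $i$ \emph{bad} for $z$ if $\hat f^iz\notin U_N$. By the maximal ergodic inequality, the set of $z$ having more than $tn$ bad times in $[0,n)$ for some $n\ge1$ has measure at most $(1-\omega(U_N))/t<1/2$. The same holds for the intervals $(-n,0]$. So there is a set of positive measure of points $z$ for which $0$ is not bad and
\[
\#\{\text{bad times in }[-n,n]\}\le2t(n+1)\qquad\text{for all }n\ge0.
\]
We show that such a $z$ lies in $\cR_{C,\chi,\varepsilon}$ for $C:=Ne^{2N\Gamma+\varepsilon}$.

Let $a$ be $\rho^-$ or $-\rho^+$, and let $a_N:=\frac1N\sum_{0\le i<N}a\circ\hat f^i$. Then $a_N<-2\chi$ on $U_N$ and $a_N\le-2\chi+3\Gamma$ everywhere. For $I=[j,j+n)$ or $I=[j-n,j)$ we get
\[
\sum_{i\in I}a(\hat f^iz)\le2N\Gamma+\sum_{i\in I}a_N(\hat f^iz)
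\le2N\Gamma-2\chi n+6\Gamma t(|j|+n+1)\le\log C+\varepsilon|j|-\chi n .
\]
This gives the two norm estimates. Finally, some time between $0$ and $j$, at distance at most $2t(|j|+1)$ from $j$, is not bad. Hence $v(\hat f^jz)\ge N^{-1}e^{-\varepsilon(|j|+1)}$.
\end{proof}

\section{Finiteness of MMEs}

\subsection{A common Pesin set}

\begin{Proposition}\label{common}
Let $\mu_k\to\mu$ be as in Theorem \ref{lifts}, and let $0<\varepsilon<\chi:=\htop(X)/3$. There is $C$ such that $\hat\mu_k(\cR_{C,\chi,\varepsilon})>0$ for all large $k$.
\end{Proposition}

\begin{proof}
Take $\eta$ from Lemma \ref{maximal}. The measure $\mu$ is an MME, and $v>0$ holds $\hat\mu$-almost everywhere. By \eqref{ruelle}, there is $N$ with $\hat\mu(U_N)>1-\eta$. As $U_N$ is open and $\hat\mu_k\to\hat\mu$, the same inequality holds for $\hat\mu_k$ when $k$ is large. Apply Lemma \ref{maximal}.
\end{proof}

\subsection{Proof of Theorem \ref{B}}

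Ergodic hyperbolic measures $\nu,\nu'$ are \emph{homoclinically related} if $W^u(x)\pitchfork W^s(y)$ and $W^s(x)\pitchfork W^u(y)$ are nonempty for $\nu$-a.e. $x$ and $\nu'$-a.e. $y$. These manifolds are constant along orbits. By ergodicity, it is therefore enough to check the condition for $x$ and $y$ in two sets of positive measure.

\begin{Theorem}[Buzzi--Crovisier--Lima {\cite[Corollary 1.2]{BCL25}}]\label{local}
Let $\nu$ be an ergodic hyperbolic measure of a non-singular $C^r$ vector field, $r>1$, on a closed three-manifold. Among the ergodic hyperbolic measures homoclinically related to $\nu$, at most one attains the supremum of their entropies.
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{B}]
If the theorem fails, there is a convergent sequence $\mu_k$ of pairwise distinct ergodic MMEs. Let $\chi:=\htop(X)/3$. Take $\varepsilon$ from Theorem \ref{pesin}, then $C$ from Proposition \ref{common}, then $\tau$ from \eqref{cross}. Cover $\cR_{C,\chi,\varepsilon}$ by finitely many Borel subsets of diameter less than $\tau$. One of them has positive $\hat\mu_k$-measure for infinitely many $k$. By \eqref{cross}, the corresponding $\mu_k$ are pairwise homoclinically related. This contradicts Theorem \ref{local}.
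\end{proof}

\section{The size of unstable curves}\label{sec:size}

It remains to prove Theorem \ref{key}. From now on $g$ is a $C^r$ diffeomorphism of a closed smooth submanifold $M\subset\RR^d$. Distances and diameters are Euclidean unless stated otherwise.

\subsection{Charts and the size function}

Write $r=\ell+\theta$ with $\ell\ge1$ an integer and $0<\theta\le1$. For a vector- or matrix-valued function $u$ on $[-2,2]$, let
\[
|u|_*:=\max\big\{\sup|u|,\ \sup|u'|,\ \dots,\ \sup|u^{(\ell-1)}|,\ [u^{(\ell-1)}]_\theta\big\},
\]
where $[\,\cdot\,]_\theta$ is the $\theta$-H\"older seminorm. For a curve $\gamma:[-2,2]\to M$ and $|a|+2b\le2$, $b\ge0$, put $\gamma_{a,b}(t):=\gamma(a+bt)$. Then $|\gamma_{a,b}'|_*\le b\,|\gamma'|_*$. We write $g\gamma$ for $g\circ\gamma$, and set
\[
L:=2\lceil\|Dg\|\rceil,\qquad L':=2\lceil\|Dg^{-1}\|\rceil,\qquad c:=1/(LL').
\]

After dilating $\RR^d$, we may assume that
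\begin{equation}\label{comp}
|\gamma'|_*\le1\quad\Longrightarrow\quad|(g\gamma)'|_*\le L\ \text{ and }\ |(g^{-1}\gamma)'|_*\le L'.
\end{equation}
Indeed, let $G:\RR^d\to\RR^d$ be a compactly supported $C^r$ map that equals $g\circ\pi$ near $M$, where $\pi$ is the nearest-point projection. Then $\|DG_x\|=\|Dg_x\|$ on $M$. Replace $M$ by $\Lambda M$ and $G$ by $\Lambda G(\cdot/\Lambda)$. This changes neither the hypotheses nor the conclusions of Theorem \ref{key}. As $\Lambda\to\infty$, the derivatives of $G$ of orders $2,\dots,\ell$ and the $\theta$-H\"older constant of $D^\ell G$ tend to $0$. By the chain rule, $u(t):=DG_{\gamma(t)}-DG_{\gamma(0)}$ satisfies $|u|_*\to0$, uniformly over all $\gamma$ with $|\gamma'|_*\le1$. Since $(g\gamma)'=DG_{\gamma(0)}\gamma'+u\gamma'$, Leibniz's rule gives $|(g\gamma)'|_*\le\|Dg\|+1\le L$ for large $\Lambda$. The same argument applies to $g^{-1}$.

A \emph{chart} is a $C^{\ell,\theta}$ curve $\gamma:[-2,2]\to M$, not necessarily injective or regular, such that
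\[
|\gamma'|_*\le1\qquad\text{and}\qquad\sup|(g^{-j}\gamma)'|\le2^{-j}\quad\text{for all }j\ge0.
\]
Its \emph{core} is $[\gamma]:=\gamma([-1,1])$. If $\gamma$ is a chart, so is every $\gamma_{a,b}$. By \eqref{comp} and $L\ge2$,
\begin{equation}\label{image}
(g\gamma)_{a,1/L}\ \text{ and }\ (g^{-1}\gamma)_{a,1/L'}\ \text{ are charts for all }a\in[-1,1].
\end{equation}
The \emph{size} at $x\in M$ is
\[
s(x):=\max\{|\gamma'(0)|:\ \gamma\text{ is a chart and }\gamma(0)=x\}\in[0,1].
\]
Constant curves are charts, and by Arzel\`a--Ascoli the set of charts is $C^1$-compact. So the maximum is attained and $s$ is upper semicontinuous. Taking $a=0$ in \eqref{image} gives
\begin{equation}\label{slow}
s(g^{\pm1}x)\ge c\,s(x).
\end{equation}

Until the end of Section \ref{sec:entropy}, $\nu$ is a $g$-ergodic measure with exactly one positive exponent, and this exponent exceeds $\log2$. The unstable manifold theorem \cite[\S6]{Rue79} gives the following for $\nu$-a.e. $x$. The unstable set $W^{uu}(x)$ is an injectively immersed line tangent to $E^+_x$. There are an embedded open $C^{\ell,\theta}$ arc $W_x\subset W^{uu}(x)$ containing $x$ and a number $\alpha(x)>0$, measurable in $x$, such that
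\begin{itemize}
\item[(a)] $|g^{-j}y-g^{-j}y'|\le\alpha(x)^{-1}2^{-j}|y-y'|$ for all $y,y'\in W_x$ and $j\ge0$;
\item[(b)] $W_x$ contains every $y$ with $|g^{-j}y-g^{-j}x|\le\alpha(x)2^{-j}$ for all $j\ge0$.
\end{itemize}

\begin{Lemma}\label{leaf}
There is a $g$-invariant Borel set $\Omega$ of full $\nu$-measure such that, for $x\in\Omega$, we have $s(x)>0$ and every chart passing through $x$ is a $C^1$ path in the manifold $W^{uu}(x)$. Moreover,
\begin{equation}\label{linear}
\|Dg^{-n}|_{E^+_x}\|\le2^{-n}/s(x)\qquad\text{for all }n\ge0.
\end{equation}
\end{Lemma}

\begin{proof}
By (a), a sufficiently slow regular parametrization of $W_x$ near $x$ is a chart, so $s(x)>0$. By recurrence, for almost every $x$ there is $n$ with $\alpha(g^{-n}x)\ge4\cdot2^{-n}$. If a chart $\gamma$ passes through $x$, then (b) places $g^{-n}\gamma$ in the embedded arc $W_{g^{-n}x}$. Thus $\gamma$ is a $C^1$ path in $W^{uu}(x)$. In particular, a chart realizing $s(x)$ has $\gamma'(0)\in E^+_x$, which gives \eqref{linear}.
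\end{proof}

\subsection{Three covering rules}

A chart is \emph{$\delta$-short} if $\sup|\gamma'|\le\delta$.

\begin{Lemma}\label{rules}
There are $B=B(r,d)\ge\log2$ and an integer $Y\le e^B\|Dg\|^{1/r}$ such that the following hold for every chart $\gamma$.
\begin{enumerate}
\item[\rm(R1)] The set $g[\gamma]$ is covered by the cores of $L$ charts. These are $\delta$-short if $\gamma$ is.
\item[\rm(R2)] The set $g[\gamma]\cap\{s<c\}$ is covered by the cores of $Y$ charts.
\item[\rm(R3)] For each $\kappa\in(0,1]$ there are $\delta,\delta'\in(0,1)$, independent of $\gamma$ and $\nu$, with the following property. If $\gamma$ is $\delta$-short and $Q\subset\Omega\cap\{s\ge\kappa\}$ has diameter at most $\delta'$, then $g[\gamma]\cap Q$ lies in the core of a single $\delta$-short chart.
\end{enumerate}
\end{Lemma}

\begin{proof}
(R1) Cut $[-1,1]$ into $L$ equal intervals and use \eqref{image}. The speed is multiplied by at most $\|Dg\|/L\le1$.

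(R2) If $a\in[-1,1]$ and $|(g\gamma)'(a)|\ge1$, then \eqref{image} gives $s(g\gamma(a))\ge1/L\ge c$. So we only have to cover the images of the parameters where $|(g\gamma)'|<1$.

Cut $[-1,1]$ into $q:=\lceil L^{1/r}\rceil\ge2$ equal intervals. Let $a$ be the center of one of them and $\sigma:=(g\gamma)_{a,1/q}$. By \eqref{comp}, $[\sigma^{(\ell)}]_\theta\le Lq^{-r}\le1$. Hence the Taylor polynomial $P$ of $\sigma'$ at $0$, of degree at most $\ell-1$, satisfies $|\sigma'-P|_*\le2^\ell$. The parameters to be covered have $|\sigma'|<1$, so they lie in
\[
\{t\in[-1,1]:\ |P(t)|\le2^\ell+1\}.
\]
Since $|P|^2$ is a polynomial of degree at most $2\ell-2$, this set is a union of at most $\ell$ compact intervals. If $[e-b,e+b]$ is one of them, the polynomial $t\mapsto P(e+bt)$ is bounded by $2^\ell+1$ on $[-1,1]$. All norms on the space of polynomials of degree less than $\ell$ are equivalent. Therefore $|\sigma_{e,b}'|_*\le N_0$ for an integer $N_0=N_0(r,d)$.

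Cut the core of $\sigma_{e,b}$ into $N_0$ equal parameter intervals and rescale. The resulting curves have derivative of $|\cdot|_*$-norm at most $1$. They also satisfy the backward contraction condition, being affine reparametrizations of $g\gamma$ with ratio at most $1/2$. So they are charts. In total we have used at most
\[
Y:=q\ell N_0\le8\ell N_0\|Dg\|^{1/r}
\]
charts, and we take $B:=\log(8\ell N_0)$.

(R3) Put $t_0:=(\kappa/2)^{1/\theta}$, $\delta:=\kappa t_0/(2L)$ and $\delta':=\kappa\delta/2$. We may assume that there is a point $y\in g[\gamma]\cap Q$. Choose a chart $\sigma$ with $\sigma(0)=y$ and $|\sigma'(0)|\ge\kappa$. For $|t|\le t_0$ we have $|\sigma'(t)-\sigma'(0)|\le|t|^\theta\le\kappa/2$, so the component of $\sigma'(t)$ in the direction of $\sigma'(0)$ is at least $\kappa/2$. Thus $\sigma$ is injective on $[-t_0,t_0]$, and
\begin{equation}\label{chord}
|\sigma(t)-y|\ge\kappa|t|/2\qquad\text{for }|t|\le t_0 .
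\end{equation}
By Lemma \ref{leaf}, $\sigma([-t_0,t_0])$ is an arc of the line $W^{uu}(y)$, and it extends for a length at least $\kappa t_0/2$ on each side of $y$. By the same lemma at $g^{-1}y$, the curve $g\gamma|_{[-1,1]}$ is a path in that line. It passes through $y$ and has length at most $L\delta=\kappa t_0/2$. Hence $g[\gamma]\subset\sigma([-t_0,t_0])$. If $\sigma(t)\in Q$ with $|t|\le t_0$, then \eqref{chord} forces $|t|\le\delta$. So $g[\gamma]\cap Q$ lies in the core of the $\delta$-short chart $\sigma_{0,\delta}$.
\end{proof}

\subsection{Entropy estimation}\label{sec:entropy}

We recall the local entropy formula of Ledrappier--Young \cite[Proposition 7.2.1 and Corollary 7.2.2]{LY85}; their theory holds for all $r>1$ by \cite{Bro22}. Let $\xi$ be a measurable partition subordinate to $W^{uu}$, with conditional measures $\nu_x$. Let $B_n(x,\zeta)$ be the set of $y\in W^{uu}(x)$ such that, for $0\le j<n$, the distance from $g^jx$ to $g^jy$ along $W^{uu}(g^jx)$ is less than $\zeta$. Then
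\begin{equation}\label{LY}
\lim_{\zeta\to0}\liminf_{n\to\infty}-\frac1n\log\nu_x(B_n(x,\zeta))=h(g,\nu)\qquad\text{for $\nu$-a.e. }x.
\end{equation}

\begin{Lemma}\label{count}
Let $m\ge1$, let $\cA$ be a finite Borel partition of $\Omega$, and let $n_A\ge1$, $A\in\cA$, be integers. Suppose that $g^m([\gamma]\cap A)$ is covered by $n_A$ cores for every chart $\gamma$ and every $A\in\cA$. Then
\[
m\,h(g,\nu)\le H_\nu(\cA)+\sum_{A\in\cA}\nu(A)\log n_A .
\]
\end{Lemma}

\begin{proof}
Let $w:=\log(n_A/\nu(A))$ on each atom $A$ of positive measure. The right-hand side is $\bar w:=\int w\,d\nu$. The Birkhoff averages of $w$ under $g^m$ converge to a function with integral $\bar w$, which is therefore at most $\bar w$ on a set of positive measure. Fix $\eta>0$. Using also \eqref{LY}, we find $\zeta>0$, $n_0$ and a set $K\subset\Omega$ with $\nu(K)>0$ such that, for $x\in K$ and $n\ge n_0$,
\[
\sum_{i=0}^{n-1}w(g^{mi}x)\le n(\bar w+\eta),\qquad
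\nu_x(B_{mn}(x,\zeta))\le e^{-mn(h(g,\nu)-\eta)}.
\]
Choose $x_0\in K$ with $\nu_{x_0}(K)>0$. Since $s>0$ on $K$, each point of $K$ is interior to a core within its unstable line. So countably many cores cover $K\cap\xi(x_0)$, and there is a chart $\gamma$ such that $K':=K\cap\xi(x_0)\cap[\gamma]$ has $\nu_{x_0}(K')>0$.

Consider the points of $K'$ with a given itinerary $A_0,\dots,A_{n-1}$ under $g^m$. By induction, their image under $g^{mn}$ is covered by $\prod_in_{A_i}$ cores. If there is such a point, then
\[
\prod_in_{A_i}\le e^{n(\bar w+\eta)}\prod_i\nu(A_i).
\]
Summing over itineraries, $g^{mn}K'$ is covered by at most $e^{n(\bar w+\eta)}$ cores.

Cut each core into $\lceil3/\zeta\rceil$ pieces of parameter length less than $\zeta$. By the definition of a chart, all backward images of a piece have length less than $\zeta$. By Lemma \ref{leaf}, if $x,y\in K'$ are sent by $g^{mn}$ to the same piece, then $y\in B_{mn}(x,\zeta)$. Hence
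\[
0<\nu_{x_0}(K')\le\lceil3/\zeta\rceil\,e^{n(\bar w+\eta)}\,e^{-mn(h(g,\nu)-\eta)} .
\]
Let $n\to\infty$ and then $\eta\to0$.
\end{proof}

For $t\in[0,1]$ put $H(t):=-t\log t-(1-t)\log(1-t)$ and $\Psi(t):=H(t)+t\log L$. The function $\Psi$ is continuous and $\Psi(0)=0$.

\begin{Proposition}\label{block}
Let $m\ge i\ge1$, and let $\delta,\delta'$ be given by {\rm(R3)} for $\kappa=c^i$. Let $\cP$ be a finite Borel partition of $M$ such that $\operatorname{diam}g^jP\le\delta'$ for all $P\in\cP$ and $1\le j\le m$. Put
\[
V:=\{s<c^{m+1}\},\qquad Z:=\{c^{2m+1}\le s<c^i\}.
\]
Then
\begin{equation}\label{main}
h(g,\nu)\le\nu(V)\log Y+\frac{\nu(V^c)}{m}H_{\nu(\cdot|V^c)}(\cP)+\Psi(\nu(Z))+\frac{\log(2\lceil1/\delta\rceil)}{m},
\end{equation}
where the second term is read as $0$ if $\nu(V^c)=0$.
\end{Proposition}

\begin{proof}
Partition $\Omega$ as follows. One atom is $V\cap\Omega$. The remaining points are sorted according to their atom in $\cP$ and their set of visits $J(x):=\{1\le j\le m:\ g^jx\in Z\}$. By subadditivity and invariance, this partition $\cA$ satisfies
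\[
H_\nu(\cA)\le\log2+\nu(V^c)H_{\nu(\cdot|V^c)}(\cP)+mH(\nu(Z)).
\]

If $x\in V$, then \eqref{slow} gives $s(g^jx)<c$ for $1\le j\le m$. Applying (R2) $m$ times, we may take $n_{V\cap\Omega}=Y^m$ in Lemma \ref{count}.

Let $A$ be any other atom, with set of visits $J$. By \eqref{slow}, $s\ge c^{2m+1}$ on $g^jA$ for $1\le j\le m$. So for $j\notin J$ the set $g^jA$ lies in $\Omega\cap\{s\ge c^i\}$, and its diameter is at most $\delta'$. Cover $[\gamma]$ by the cores of $\lceil1/\delta\rceil$ $\delta$-short charts. At step $j=1,\dots,m$, apply (R1) if $j\in J$, and apply (R3) with $Q=g^jA$ if $j\notin J$. This shows that we may take $n_A=\lceil1/\delta\rceil L^{\#J}$.

Since $\int\#J(x)\,d\nu=m\nu(Z)$, we obtain
\[
\sum_{A\in\cA}\nu(A)\log n_A\le m\nu(V)\log Y+\log\lceil1/\delta\rceil+m\nu(Z)\log L .
\]
Lemma \ref{count} now gives \eqref{main}.
\end{proof}

\subsection{Proof of Theorem \ref{key}}

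Take $B$ from Lemma \ref{rules} and write $h:=\htop(g)$. By hypothesis, $h>\log Y$ and $h>\log2$. By Ruelle's inequality, the positive exponent of $\mu_k$ exceeds $\log2$ for large $k$, so \eqref{main} applies to $\nu=\mu_k$. Pass to a subsequence along which all the limits
\[
p_i:=\lim_{k\to\infty}\mu_k\{s<c^i\},\qquad i\ge1,
\]
exist. They decrease to some $p\ge0$. For fixed $m\ge i$ we have $\mu_k(V)\to p_{m+1}$ and $\mu_k(Z)\to p_i-p_{2m+1}$. We use \eqref{main} twice.

\medskip\noindent\emph{First, $p=0$.} Fix $i$. From minimal $(m+1,\delta'/2)$-spanning sets we get partitions $\cP_m$ as in Proposition \ref{block} with $\limsup_m\frac1m\log\#\cP_m\le h$. Bound the entropy of $\cP_m$ by $\log\#\cP_m$ in \eqref{main}. Letting $k\to\infty$ and then $m\to\infty$ gives
\[
h\le p\log Y+(1-p)h+\Psi(p_i-p).
\]
Letting $i\to\infty$, we find $p\,(h-\log Y)\le0$. Hence $p=0$. Together with \eqref{linear}, this proves \eqref{tight}.

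\medskip\noindent\emph{Second, $\mu$ is an MME.} Fix $i$ again. Choose a finite partition $\cQ$ of diameter at most $\delta'$ whose atoms have $\mu$-null boundaries, and take $\cP=\bigvee_{j=1}^mg^{-j}\cQ$. By concavity of entropy,
\[
\mu_k(V^c)H_{\mu_k(\cdot|V^c)}(\cP)\le H_{\mu_k}(\cP)\xrightarrow[k\to\infty]{}H_\mu(\cP).
\]
Let $k\to\infty$ and then $m\to\infty$ in \eqref{main}. Since $p=0$, we obtain
\[
h\le h(g,\mu,\cQ)+\Psi(p_i)\le h(g,\mu)+\Psi(p_i).
\]
Letting $i\to\infty$ gives $h(g,\mu)\ge h$, and the reverse inequality is the variational principle. \qed

\end{document}
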